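\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Lip}{\mathrm{Lip}}

\title{Ollivier's Ricci Curvature on data clouds via translations:\\
a short proof of pointwise consistency\\ and sharp global lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\X$ be a uniform sample from a closed Riemannian manifold $\M$.
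Garc\'ia Trillos and Weber proved that Ollivier's curvature of a random geometric
graph on $\X$ approximates the Ricci curvature of $\M$ at an explicit rate, and
that the graph inherits Ricci lower bounds up to a constant factor. We give a
short common proof of both results, for exact and for estimated geodesic
distances. It uses a translation in Fermi coordinates and one explicit cubic
polynomial, and it does not rely on Ollivier's expansion for manifolds. The
argument also removes the constant factor from the global bound.

\medskip
\noindent\textbf{Keywords:} Ollivier-Ricci curvature, random geometric graphs,
curvature lower bounds, Fermi coordinates, Kantorovich duality
\end{abstract}

\section{Introduction}

Much of geometric data analysis starts from a finite sample $\X$ of an unknown
manifold $\M$ and tries to read the geometry of $\M$ from a \emph{random geometric
graph} (RGG), in which data points are joined when they are within distance
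$\veps$. Ollivier's curvature \cite{Oll} is well suited to this task, since it is
defined on any metric space with a random walk. Garc\'ia Trillos and Weber
\cite{GTW} proved two main results about it. First, for pairs of points at distance
comparable to $\veps$, the rescaled curvature of the RGG is close to the Ricci
curvature of $\M$. Second, a lower bound $K$ on the normalized Ricci curvature gives
a lower bound close to $s_KK$ for \emph{all} pairs of data points. The factor $s_K$
weakens the bound, and they expected that a much finer analysis would remove it.

We address two questions.

\begin{problem}\label{p1}
Do the pointwise and global results, for exact and for estimated distances, follow
from a single elementary estimate?
\end{problem}

\begin{problem}\label{p2}
Does the global lower bound hold with $s_K=1$?
\end{problem}

Both answers are positive. In Fermi coordinates along the geodesic from $x$ to $y$,
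the translation taking $x$ to $y$ is nearly an isometry. We transport the ball
around $x$ to its translate by leaving the overlap in place and translating every
other point repeatedly until it leaves the ball. The length of each move is nearly
the increment of a cubic polynomial $u$, and $u$ is nearly $1$-Lipschitz. One
integral of $u$ therefore bounds the Wasserstein distance from both sides. The graph
metric adds a surcharge to short moves, but only the mass outside the overlap pays
it. This is why no factor is lost.

Apart from textbook facts, the proof quotes one result: the matching estimate of
\cite{GGHS} for empirical measures, which \cite{GTW} also quotes. Even this is only
a convenience, as an optional appendix replaces it by a direct argument.

\subsection{Outline}

Sections \ref{sec:back} and \ref{sec:dist} describe the setting. The theorems are
stated in section \ref{sec:main}, and section \ref{sec:rel} compares the argument
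with earlier ones. The whole proof is in section \ref{sec:proofs}. Two consequences
are given in section \ref{sec:app}, and section \ref{sec:concl} concludes.

\section{Background and Notation}\label{sec:back}

\subsection{Notions from Differential Geometry}

Let $\M$ be a smooth, compact, connected Riemannian manifold of dimension $m$
without boundary. No embedding is needed. We write $d$ for its geodesic distance,
$B(x,t)$ for closed balls and $\mu$ for the normalized volume. The sign of the
curvature tensor is such that $\langle R(z,v)v,z\rangle$ is the sectional curvature
when $z,v$ are orthonormal. For a unit vector $v\in T_x\M$, the Ricci curvature
$\Ric_x(v)$ is the trace of the quadratic form $z\mapsto\langle R(z,v)v,z\rangle$.

Balls of small radius $t$ are geodesically convex, and polar coordinates give
\begin{equation}\label{eq:vol}
C^{-1}t^m\le\mu(B(x,t))\le Ct^m,\qquad
\mu\big(B(x,t)\setminus B(x,t')\big)\le Ct^{m-1}(t-t')\quad(0\le t'\le t).
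\end{equation}
For small $\veps$, let
$\theta(x,y):=\mu\big(B(x,\veps)\setminus B(y,\veps)\big)/\mu(B(x,\veps))$. There
are constants $C_\M\ge1$ and $\theta_0<1$, depending only on $\M$, such that
\begin{equation}\label{eq:theta}
\theta(x,y)\le C_\M\frac{d(x,y)}{\veps},\qquad\text{and}\qquad
\theta(x,y)\le\theta_0\ \text{ if } d(x,y)\le\veps .
\end{equation}
Indeed, if $d(x,y)\le\veps$, the intersection of the two balls contains both
$B(x,\veps-d(x,y))$ and the ball of radius $\veps/2$ around the midpoint.

\subsection{Ollivier's Ricci curvature on Random Geometric Graphs}

Let $\X=\{x_1,\dots,x_n\}$ be i.i.d.\ with law $\mu$, and let $\mu_n$ be the
empirical measure. Let $\hat d:\X\times\X\to[0,\infty)$ be a symmetric function,
equal to $d$ or to an estimate of it. For $x\in\X$, let $\mu_x^G$ be the uniform
probability measure on
\[
B_G(x):=\{a\in\X:\hat d(x,a)\le\veps\}.
\]
Given a metric $d_G$ on $\X$, Ollivier's curvature of a pair $x\ne y$ is
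\[
\kappa_G(x,y):=1-\frac{W_{1,G}(\mu_x^G,\mu_y^G)}{d_G(x,y)},
\]
where $W_{1,G}(\mu_x^G,\mu_y^G)$ is the minimum of $\int d_G\,d\pi$ over couplings
$\pi$ of the two measures. By Kantorovich-Rubinstein duality
\cite[Theorem 1.14]{Vil}, this is also the maximum of $\int f\,d(\mu_y^G-\mu_x^G)$
over functions $f$ that are $1$-Lipschitz for $d_G$.

\section{Distance functions over $\X$}\label{sec:dist}

We use the construction of \cite{GTW}. It involves three lengths $c\veps$,
$\delta_0:=c_0\veps$ and $\delta_1:=c_1\veps$, where $c<c_0<c_1$ are fixed. We write
$a\vee b=\max\{a,b\}$.

\subsection{Assumptions on $\hat d$}

The estimator has to be accurate only above the resolution $c\veps$.

\begin{assumption}\label{a1}
With probability at least $1-C\exp(-\zeta(n,\beta,\veps))$, every pair $x,y\in\X$
with $\min\{d(x,y),\hat d(x,y)\}\le\delta_1$ satisfies
\begin{equation}\label{eq:hat}
\big|(d(x,y)\vee c\veps)-(\hat d(x,y)\vee c\veps)\big|
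\le\eta_0:=C_1\beta\veps^3+C_2\veps^4 .
\end{equation}
\end{assumption}

Here $\beta\ge0$ is an accuracy parameter, and the form of the function $\zeta$
plays no role. The case of exact distances is $\hat d=d$ and $\beta=c=0$, with no
exceptional event.

\subsection{Definition of $d_G$}

\begin{assumption}\label{a2}
The profile $\psi:[0,\infty)\to[0,\infty)$ is $C^2$, convex and non-decreasing,
with $\psi(0)>0$ and $\psi(t)=t$ for $t\ge1$.
\end{assumption}

Put $\phi(t):=\delta_0\psi(t/\delta_0)$. A \emph{step} is a pair of distinct points
$x,y\in\X$ with $\hat d(x,y)\le\delta_1$, and its \emph{length} is
$\phi(\hat d(x,y))$. The distance $d_G$ between two data points is the least total
length of a chain of steps joining them. Every step has length at least
$\phi(0)=\psi(0)c_0\veps$.

We will also use
\[
\Phi(t):=\phi(t\vee c\veps)\qquad\text{and the \emph{surcharge}}\qquad
e(t):=\Phi(t)-t .
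\]
Since $0\le\psi'\le1$, both $\phi$ and $\Phi$ are non-decreasing and $1$-Lipschitz.
Hence $e$ is non-increasing, takes values in $[0,\delta_0]$ and vanishes on
$[\delta_0,\infty)$. On $[c\veps,\infty)$ it is $C^2$, with $|e''|\le C/\veps$.

\section{Main Results and Discussion}\label{sec:main}

Let $h_n$ be $(\log n/n)^{1/2}$ if $m=1$, $(\log n)^{3/4}/n^{1/2}$ if $m=2$, and
$(\log n/n)^{1/m}$ if $m\ge3$. Set
\[
\Err:=\beta+\veps+\frac{h_n}{\veps^3}.
\]
We fix $s>1$. Constants denoted by $C$ or implied by $O(\cdot)$, as well as
smallness conditions, depend only on $\M$, $\psi$, $s$ and the fixed constants of
section \ref{sec:dist}.

\begin{assumption}\label{a3}
The quantity $\Err$ is sufficiently small, $n\ge3$, and
\[
0<c_0\le1,\qquad c_1\ge2+4c_0,\qquad
0\le c\le\min\Big\{\frac34\psi(0)c_0,\ \frac1{12C_\M}\Big\}.
\]
\end{assumption}

\subsection{Pointwise Consistency}

\begin{theorem}[Pointwise consistency]\label{t:point}
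Under Assumptions \ref{a1}--\ref{a3}, with probability at least
$1-Cn^{-s}-C\exp(-\zeta(n,\beta,\veps))$,
\[
\left|\frac{\kappa_G(x,y)}{\veps^2}-\frac{\Ric_x(v)}{2(m+2)}\right|\le C\Err,
\qquad v=\frac{\log_x(y)}{|\log_x(y)|},
\]
for all $x,y\in\X$ with $2\delta_0\le d(x,y)\le\delta_1$. For $\hat d=d$, the term
$\beta$ and the exponential term are absent.
\end{theorem}

By \eqref{eq:hat}, this range includes the pairs with
$3\delta_0\le\hat d(x,y)\le\delta_1/3$. So Theorem \ref{t:point} contains both
theorems of \cite[section 4.1]{GTW}.

\subsection{Global Curvature Lower Bounds}

\begin{theorem}[Global lower bound]\label{t:global}
Suppose that $\Ric_x(v)\ge2(m+2)K$ for all unit tangent vectors, where $K\in\R$.
Under Assumptions \ref{a1}--\ref{a3}, with the same probability as in Theorem
\ref{t:point},
\[
\frac{\kappa_G(x,y)}{\veps^2}\ge K-C\Err\qquad\text{for all distinct }x,y\in\X .
\]
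\end{theorem}

The lower bounds in the two theorems of \cite[section 4.2]{GTW} are at most
$s_KK-C\Err$, where $s_K=\psi'(0)c_0/(12c_1C_\M)<1$ for $K\ge0$ and
$s_K=c_1/(c_0\psi(0))>1$ for $K<0$. As $s_KK\le K$, Theorem \ref{t:global} implies
both. Their hypothesis $\psi'(0)>0$ is not needed.

\begin{remark}[Comparison of hypotheses]
Some conventions that are implicit in \cite{GTW} have been made explicit.
\begin{enumerate}
\item It is assumed there that $|d-\hat d|\le\eta_0$ when $d$ or $\hat d$ lies in
$[c\veps,C\veps]$, and that $\hat d\le c\veps$ implies $d\le\frac43c\veps$. The
constants are left unspecified. The proofs use $c_0\le1$, $C\ge c_1$ and
$c\le\psi(0)c_0/(12C_\M)$, which Assumption \ref{a3} allows.
\item Those proofs also use that distinct points with $d<c\veps$ have
$0<\hat d\le C\veps$, since such points are treated as neighbors. Together with
item 1, this gives \eqref{eq:hat}. Some upper bound is necessary: otherwise
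$\hat d$ could remove half of $B(x,c\veps)$ from $B_G(x)$ and shift the mean of
$\mu_x^G$ by an amount of order $\veps$.
\item The definition of $\Ric$ displayed in \cite{GTW} has a factor $1/(m-1)$. The
constant $2(m+2)$ in their theorems, taken from \cite{Oll}, corresponds to the trace
used here.
\end{enumerate}
\end{remark}

\section{Related Work}\label{sec:rel}

Ollivier \cite[section 8]{Oll} expanded the Wasserstein distance between two small
balls of a manifold. He used parallel transport for the upper bound and the signed
distance to a hypersurface for the lower bound. Our polynomial $u$ takes the place of
that signed distance. Asymptotic consistency on RGGs is due to van der Hoorn et al.\
\cite{Hoorn} and was extended to weighted manifolds by Arnaudon, Li and Petko
\cite{ALP}. The latter authors use Fermi coordinates and approximate transport maps
to study an extrinsic curvature in \cite{ALP2}.

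The closest work is \cite{GTW}. From it we take the setting, the form of the
theorems, the use of a matching between $\mu$ and $\mu_n$, and the observation that
overlap helps for very close pairs. The proof there starts from Ollivier's estimates
and corrects parallel transport by an $\infty$-optimal map between two densities. It
then trims and splits the discrete measures and glues three couplings. Short,
intermediate and long steps are treated by different arguments, and the analysis is
repeated for estimated distances. Here no coupling of the discrete measures is
built, and one estimate (Proposition \ref{p:key}) serves in all these cases.

For exact distances and the unmodified shortest-path metric, Hickok and Blumberg
\cite{HB} deduce a pointwise bound from Ollivier's theorem by comparing the metrics
and the measures separately. Their error grows like $1/d(x,y)$ for close pairs, so
it does not give the global bound.

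Our auxiliary tools are classical. The subdivision in Lemma \ref{l:metric} follows
Bernstein et al.\ \cite{BSLT} and is also used in \cite{HB}. The metric in Fermi
coordinates was expanded by Manasse and Misner \cite{MM}. Lemma \ref{l:exit} is the
tower decomposition behind Kac's return-time formula \cite{Kac}, and \eqref{eq:gl}
rests on the usual proof of Glaeser's inequality for non-negative functions. The
reduction of a global bound to single steps is \cite[Proposition 19]{Oll}.

\section{Proofs of the Nonasymptotic Guarantees}\label{sec:proofs}

Put $\eta:=\veps^3\Err=\beta\veps^3+\veps^4+h_n$. Each of $\eta_0$, $\veps^4$ and
$h_n$ is $O(\eta)$, and $\eta\le\veps^3$.

\subsection{Preliminaries}

\subsubsection{The sample and the graph metric}

\begin{theorem}[{\cite[Theorem 2]{GGHS}} for $m\ge2$]\label{t:match}
With probability at least $1-Cn^{-s}$, there is a Borel map $T_n:\M\to\X$ with
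$T_{n\sharp}\mu=\mu_n$ and $d(a,T_na)\le Ch_n$ for all $a\in\M$.
\end{theorem}

For $m=1$ the manifold is a circle. Cut it at a point and take the monotone map; the
bound is then the Dvoretzky-Kiefer-Wolfowitz inequality. From now on we fix a sample
of distinct points for which $T_n$ exists and \eqref{eq:hat} holds. The rest of the
proof is deterministic.

\begin{lemma}\label{l:metric}
For all $a,b\in\X$,
\[
d(a,b)\le\Big(1+\frac{C\eta}{\veps}\Big)d_G(a,b),\qquad
d_G(a,b)\le\Phi(d(a,b))+C\eta\Big(1+\frac{d(a,b)}{\veps}\Big).
\]
\end{lemma}

\begin{proof}
A step of length $\ell$ has $\ell\ge\hat d\vee\phi(0)\ge\hat d\vee c\veps$. By
\eqref{eq:hat}, its endpoints satisfy $d\le\ell+\eta_0\le(1+C\eta/\veps)\ell$.
Summing along a chain gives the first inequality.

If $d(a,b)\le\frac34\delta_1$, then
$\hat d(a,b)\le(d(a,b)\vee c\veps)+\eta_0\le\delta_1$, so
$d_G(a,b)\le\Phi(d(a,b))+\eta_0$. Otherwise, cut a minimizing geodesic into equal
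pieces with lengths in $[\frac13\delta_1,\frac23\delta_1]$, and replace each interior
division point by a data point within distance $Ch_n$. Consecutive distances now lie
in $[\delta_0,\frac34\delta_1]$, where $\Phi(t)=t$. Apply the previous bound to each
piece and sum.
\end{proof}

\subsubsection{Translation in Fermi coordinates}

Fix $x,y\in\X$ with $0<r:=d(x,y)\le2\delta_1$, and let $\gamma$ be the unit speed
geodesic with $\gamma(0)=x$ and $\gamma(r)=y$. Write
\[
v:=\dot\gamma(0),\qquad \rho:=\frac{\Ric_x(v)}{2(m+2)},\qquad
B:=B(x,\veps),\qquad U:=B(x,3\delta_1).
\]
The convex ball $U$ contains $B(x,2\veps)$ and $B(y,2\veps)$. Complete $\dot\gamma$
to a parallel orthonormal frame $\dot\gamma,E_2,\dots,E_m$. We identify
$(t,z)\in\R\times\R^{m-1}$ with $\exp_{\gamma(t)}(\sum_iz_iE_i(t))$, so that
$x=(0,0)$ and $y=(r,0)$. By compactness, these coordinates are valid on a
neighborhood of fixed size, with uniform bounds on the derivatives of the metric
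matrix $g$. Let $Q(z):=\langle R(z,v)v,z\rangle$, where $z$ is viewed as a vector in
$v^\perp\subset T_x\M$. For $|t|,|z|=O(\veps)$ we have
\begin{equation}\label{eq:fermi}
g=I+O(\veps^2),\qquad \partial_tg=O(\veps^2),\qquad g_{tt}=1-Q(z)+O(\veps^3).
\end{equation}
To see this, note that $g=I$ on the axis $z=0$. The Christoffel symbols vanish there,
because the frame is parallel and the rays $\sigma\mapsto(t,\sigma z)$ are geodesics.
Thus $g-I$ and its first derivatives vanish on the whole axis, so $g-I$ and
$\partial_tg$ are $O(|z|^2)$. Along each ray, $J=\partial_t$ is a Jacobi field with
$J(0)=\dot\gamma(t)$ and $J'(0)=0$. The Jacobi equation gives
$g_{tt}=1-\langle R(z,\dot\gamma)\dot\gamma,z\rangle_{\gamma(t)}+O(|z|^3)$, and
replacing $t$ by $0$ costs $O(|t||z|^2)$.

Define
\[
\tau(t,z):=(t+r,z),\qquad u(t,z):=t\Big(1-\frac{Q(z)}2\Big).
\]
Let $\lambda$ be the multiple of $\sqrt{\det g(0,z)}\,dt\,dz$ with $\lambda(B)=1$.
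This measure is exactly $\tau$-invariant.

\begin{lemma}\label{l:geom}
The following hold.
\begin{enumerate}
\item[(a)] $B(y,\veps-C\veps^4)\subseteq\tau B\subseteq B(y,\veps+C\veps^4)$, and
$d\lambda/d\mu=(1+O(\veps^3))/\mu(B)$ on $U$.
\item[(b)] $u$ is $(1+C\veps^3)$-Lipschitz on $U$. If $k\ge1$ and $a,\tau^ka\in U$,
then
\[
r'\le d(a,\tau^ka)\le u(\tau^ka)-u(a)+C\veps^4,
\]
where $r':=(1-C_*\veps^2)r$ for a suitable constant $C_*>0$.
\item[(c)] $\int_B(u\circ\tau-u)\,d\lambda=r(1-\veps^2\rho)+O(\veps^4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:fermi}, changing $t$ by $O(\veps)$ changes $g$ by $O(\veps^3)$.
This gives the density. It also shows that $\tau$ and $\tau^{-1}$ change the lengths
of curves in $U$ by a factor $1+O(\veps^3)$. Since $\tau x=y$, the inclusions follow.

(b) We have $\partial_tu=1-Q/2$ and $\partial_zu=O(\veps^2)$. By \eqref{eq:fermi},
$g^{-1}=I+O(\veps^2)$ and $g^{tt}=1+Q+O(\veps^3)$. Hence
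\[
|\nabla u|^2=(1+Q)(1-Q/2)^2+O(\veps^3)=1+O(\veps^3),
\]
which is the Lipschitz bound. The lower bound on $d(a,\tau^ka)$ follows from it,
since $u(\tau^ka)-u(a)=kr(1-Q/2)$. For the upper bound, the coordinate segment from
$a$ to $\tau^ka$ has length $\int\sqrt{g_{tt}}\,dt=kr(1-Q/2+O(\veps^3))$, and
$kr=O(\veps)$.

(c) The integrand is $r(1-Q/2)$. By \eqref{eq:fermi}, $B$ lies between the Euclidean
balls of radii $\veps(1\pm C\veps^2)$, and on them the Lebesgue density of $\lambda$
is constant up to a factor $1+O(\veps^2)$. So $\int_BQ\,d\lambda$ is within
$O(\veps^4)$ of the mean of $Q$ over the Euclidean ball of radius $\veps$ in $\R^m$.
That mean is $\veps^2\operatorname{tr}Q/(m+2)=2\veps^2\rho$.
\end{proof}

Let $A:=B\setminus\tau B$. For $a\in A$, let $k(a)$ be the least $k\ge1$ with
$\tau^ka\notin B$, and let $Sa:=\tau^{k(a)}a\in\tau B$ be the exit point.

\begin{lemma}\label{l:exit}
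For every bounded Borel function $F$ on $B\cup\tau B$,
\[
\int_B(F\circ\tau-F)\,d\lambda=\int_A(F\circ S-F)\,d\lambda .
\]
\end{lemma}

\begin{proof}
Apply $\tau^{-1}$ to a point of $B$ for as long as it stays in $B$. This writes the
point uniquely as $\tau^ja$ with $a\in A$ and $0\le j<k(a)$. By invariance of
$\lambda$, the left side equals
$\int_A\sum_{0\le j<k(a)}\big(F(\tau^{j+1}a)-F(\tau^ja)\big)\,d\lambda(a)$, and the
sum telescopes.
\end{proof}

\subsubsection{The main estimate}

\begin{lemma}\label{l:transfer}
Let $f:\X\cap U\to\R$ satisfy $|f|=O(\veps)$, and let $F:=f\circ T_n$. Then
\[
\int f\,d(\mu_y^G-\mu_x^G)=\int_B(F\circ\tau-F)\,d\lambda+O(\eta).
\]
\end{lemma}

\begin{proof}
Since $T_{n\sharp}\mu=\mu_n$, the integral $\int f\,d\mu_y^G$ is the $\mu$-average
of $F$ over $D:=T_n^{-1}(B_G(y))$. By \eqref{eq:hat}, Theorem \ref{t:match} and Lemma
\ref{l:geom}(a), both $D$ and $\tau B$ lie between the balls $B(y,\veps\pm C\eta)$.
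By \eqref{eq:vol}, their symmetric difference has relative measure $O(\eta/\veps)$.
Replacing $D$ by $\tau B$ therefore changes the average by $O(\eta)$. Replacing $\mu$
by $\lambda$ changes it by a further $O(\veps^4)$. Thus
$\int f\,d\mu_y^G=\int_BF\circ\tau\,d\lambda+O(\eta)$. In the same way,
$\int f\,d\mu_x^G=\int_BF\,d\lambda+O(\eta)$.
\end{proof}

The following is the estimate asked for in Problem \ref{p1}.

\begin{proposition}\label{p:key}
For all $x,y\in\X$ with $0<r=d(x,y)\le2\delta_1$,
\[
-C\eta\ \le\ W_{1,G}(\mu_x^G,\mu_y^G)-r(1-\veps^2\rho)\ \le\
\theta(x,y)\,e(r')+C\eta .
\]
\end{proposition}

\begin{proof}
Both measures are supported in $\X\cap U$. On this set $u$ is
$(1+C\eta/\veps)$-Lipschitz for $d_G$, by Lemmas \ref{l:metric} and \ref{l:geom}(b).
Also $u\circ T_n=u+O(\eta)$ on $B\cup\tau B$. Lemmas \ref{l:transfer} and
\ref{l:geom}(c) give
\[
\Big(1+\frac{C\eta}\veps\Big)W_{1,G}(\mu_x^G,\mu_y^G)
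\ge\int u\,d(\mu_y^G-\mu_x^G)=r(1-\veps^2\rho)+O(\eta).
\]
Since $r=O(\veps)$, the lower bound follows.

For the upper bound, let $f$ be $1$-Lipschitz for $d_G$, with $f(x)=0$, and let
$F=f\circ T_n$. Lemma \ref{l:metric} shows that $|f|=O(\veps)$ on $\X\cap U$. As
$\Phi$ is $1$-Lipschitz, it also gives $F(Sa)-F(a)\le\Phi(d(a,Sa))+C\eta$ for
$a\in A$. By Lemmas \ref{l:transfer} and \ref{l:exit} and duality,
\begin{equation}\label{eq:upper}
W_{1,G}(\mu_x^G,\mu_y^G)\le\int_A\Phi(d(a,Sa))\,d\lambda(a)+C\eta .
\end{equation}
Recall that $\Phi(t)=t+e(t)$ with $e$ non-increasing. By Lemma \ref{l:geom}(b),
\[
\Phi(d(a,Sa))\le u(Sa)-u(a)+e(r')+C\veps^4 .
\]
Integrate over $A$. By Lemmas \ref{l:exit} and \ref{l:geom}(c), the increments of
$u$ contribute $r(1-\veps^2\rho)+O(\veps^4)$. By Lemma \ref{l:geom}(a) and
\eqref{eq:vol}, $\lambda(A)=\theta(x,y)+O(\veps^3)$, so the surcharge contributes
$\theta(x,y)e(r')+O(\veps^4)$.
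\end{proof}

\subsection{Proof of the global curvature bound}

\begin{proof}[Proof of Theorem \ref{t:global}]
We may take $K$ to be the largest admissible constant, so that $|K|\le C$. It is
enough to show that every step $x,y$, of length $\ell$, satisfies
\begin{equation}\label{eq:step}
W:=W_{1,G}(\mu_x^G,\mu_y^G)\le(1-\veps^2K)\ell+C\eta .
\end{equation}
Indeed, $\ell\ge\psi(0)c_0\veps$, so the right side is at most
$(1-\veps^2K+C\veps^2\Err)\ell$. The theorem then follows by summing along a shortest
chain, using the triangle inequality for $W_{1,G}$. A step has
$r\le\delta_1+\eta_0$, so Proposition \ref{p:key} applies to it.

Suppose that $r\ge c\veps+\veps^2$. Then $r'\ge c\veps$. Moreover \eqref{eq:hat}
gives $\hat d(x,y)\ge r-\eta_0$, whence $\ell\ge r+e(r)-\eta_0$. By Taylor's formula,
$0\le e(r+\veps^2)\le e(r)-\veps^2|e'(r)|+C\veps^3$. Since $r-r'=O(\veps^3)$, a
second use of Taylor's formula gives
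\begin{equation}\label{eq:gl}
e(r')\le e(r)+C\veps^3|e'(r)|+C\veps^5\le(1+C\veps)e(r)+C\veps^4 .
\end{equation}
If $e(r)>0$, then $r<\delta_0\le\veps$, so $\theta(x,y)\le\theta_0<1$ by
\eqref{eq:theta}. For small $\veps$ we therefore have
$\theta(x,y)e(r')\le(1-\veps^2K)e(r)+C\veps^4$, whether or not $e(r)$ vanishes. As
$\rho\ge K$, Proposition \ref{p:key} yields
\[
W\le(1-\veps^2K)\big(r+e(r)\big)+C\eta,
\]
and \eqref{eq:step} follows.

The remaining steps, with $r<c\veps+\veps^2$, satisfy \eqref{eq:step} with room to
spare. By Assumption \ref{a3} and \eqref{eq:theta}, we have
$c\veps\le\frac34\phi(0)$ and $\theta(x,y)\le\frac1{12}+O(\veps)$. Also
$e(r')\le\phi(c\veps)\le\frac74\phi(0)$. Proposition \ref{p:key} gives
$W\le\frac{43}{48}\phi(0)+O(\veps^2)\le(1-\veps^2K)\ell$.
\end{proof}

\subsection{Pointwise consistency}

\begin{proof}[Proof of Theorem \ref{t:point}]
Here $r\ge r'\ge\delta_0$, so $e(r)=e(r')=0$. Proposition \ref{p:key} gives
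$W_{1,G}(\mu_x^G,\mu_y^G)=r(1-\veps^2\rho)+O(\eta)$, and Lemma \ref{l:metric} gives
$d_G(x,y)=r+O(\eta)$. Since $r\ge2c_0\veps$, we obtain
$\kappa_G(x,y)=\veps^2\rho+O(\eta/\veps)=\veps^2(\rho+O(\Err))$.
\end{proof}

\section{Applications}\label{sec:app}

Both statements below hold under Assumptions \ref{a1}--\ref{a3}, with the probability
in Theorem \ref{t:point}. Let $K_\M$ be the minimum of $\Ric_x(v)/(2(m+2))$ over all
unit tangent vectors.

\subsection{Lipschitz contraction of the heat flow}

Let $\mathcal Af(x):=\int f\,d\mu_x^G$, let $\Delta:=\veps^{-2}(I-\mathcal A)$ be the
random walk Laplacian, and let $\Lip_G$ be the Lipschitz seminorm for $d_G$. The
standard argument (see \cite{Oll}) now gives contraction without the factor $s_K$.

\begin{corollary}
For all $f:\X\to\R$ and $t\ge0$,
$\ \Lip_G(\exp(-t\Delta)f)\le\exp(-(K_\M-C\Err)t)\,\Lip_G(f)$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:global} and duality,
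$\Lip_G(\mathcal Af)\le(1-\veps^2(K_\M-C\Err))\Lip_G(f)$. Apply this to each term of
$\exp(-t\Delta)=\exp(-t/\veps^2)\sum_k(t/\veps^2)^k\mathcal A^k/k!$.
\end{proof}

\subsection{Learning the best curvature bound}

Because no factor is lost, $K_\M$ itself can be estimated from the data.

\begin{corollary}
$\big|\veps^{-2}\min_{x\ne y}\kappa_G(x,y)-K_\M\big|\le C\Err$.
\end{corollary}

\begin{proof}
One inequality is Theorem \ref{t:global}. For the other, let $(p,w)$ attain $K_\M$,
and choose data points $x$ and $y$ within $Ch_n$ of $p$ and $\exp_p(3\delta_0w)$.
Then $(x,v)$ is within $O(h_n/\veps)$ of $(p,w)$ in the unit tangent bundle, and
Theorem \ref{t:point} applies to $x,y$.
\end{proof}

\section{Conclusions}\label{sec:concl}

The four main theorems of \cite{GTW} follow from one two-sided estimate, obtained
by translating a ball in Fermi coordinates. Following the translation up to its exit
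from the ball also answers Problem \ref{p2}. We have not studied whether the error
$\Err$ is optimal, nor have we treated non-uniform or noisy samples.

\appendix

\section{Avoiding the matching estimate}

This appendix is not needed for the results above. It shows that Theorems
\ref{t:point} and \ref{t:global} can be proved without Theorem \ref{t:match}, and
that they hold with
\[
h_n:=(\log n/n)^{1/\max\{m,2\}} .
\]
For $m=2$ this lowers the power of the logarithm from $3/4$ to $1/2$. We use this
$h_n$ below, also in $\Err$ and $\eta$. The next lemma combines the smoothing
argument of Bobkov and Ledoux \cite{BL} with Yurinskii's martingale method \cite{Yu}.

\begin{lemma}\label{l:disc}
Fix $p\in\M$ and a Borel set $D\subseteq B(p,2\veps)$. Let $Z$ be the supremum of
$|\int_DF\,d(\mu_n-\mu)|$ over $1$-Lipschitz functions
$F:B(p,2\veps)\to[-\veps,\veps]$. Then $Z\le C\veps^mh_n$ with probability at least
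$1-n^{-s-2}$.
\end{lemma}

\begin{proof}
Put $\alpha:=h_n/\veps$ and $N:=n\veps^m\alpha^2$. Then $N=\veps^{-1}\log n$ if
$m=1$, and $N=\alpha^{2-m}\log n$ if $m\ge2$. In particular $N\ge\log n$. Let
$\omega(\xi):=\exp(-\alpha^2|\xi|^2)/(1+|\xi|^2)$ on $\R^m$. Its integral is $O(1)$,
$O(\log(1/\alpha))$ or $O(\alpha^{2-m})$ according as $m=1$, $m=2$ or $m\ge3$, so it
is always $O(N)$.

Use the chart $\veps^{-1}\log_p$, and let $\sigma$ be the image of $(\mu_n-\mu)|_D$.
In this chart $F/\veps$ extends to a $C$-Lipschitz function $H$ on $\R^m$ supported
in the ball of radius $3$. Thus $\int(1+|\xi|^2)|\widehat H|^2\le C$. Convolution
with the Gaussian of covariance $\alpha^2I$ changes $H$ by at most $C\alpha$. Fourier
inversion and the Cauchy-Schwarz inequality give
\[
Z/\veps\le C\alpha\big(\mu_n(D)+\mu(D)\big)
+C\Big(\int\omega\,|\widehat\sigma|^2\,d\xi\Big)^{1/2}.
\]
Since $\E|\widehat\sigma(\xi)|^2\le\mu(D)/n\le C\veps^m/n$, the variable
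$Y:=nZ/\veps$ has $\E Y\le Cn\veps^m\alpha$.

Omitting the $i$th sample from the sum $n\mu_n$ changes $Y$ by at most
$\mathbf 1_D(x_i)$ and gives a variable independent of $x_i$. Hence the increments of
the martingale $\E[Y\mid x_1,\dots,x_i]$ are bounded by $2$ and have conditional
variance at most $\mu(D)$. For such a martingale, Freedman's inequality \cite{Fr}
states that
\[
\mathbb P(Y-\E Y\ge b)\le\exp\Big(-\frac{b^2}{2n\mu(D)+4b}\Big),\qquad b>0 .
\]
For $b=Ln\veps^m\alpha$ with $L\ge1$, this is at most $\exp(-LN/C)$. Take $L$ large.
\end{proof}

Lemma \ref{l:metric} only needs a data point within $Ch_n$ of each point of $\M$. To
get this, cover $\M$ by $O(n)$ balls of radius $Lh_n$, with $L$ a large constant.
By \eqref{eq:vol}, each misses $\X$ with probability at most $n^{-L/C}$.

It remains to reprove Proposition \ref{p:key}. Write $B_x=B(x,\veps)$. For each
ordered pair $x,y\in\X$, apply Lemma \ref{l:disc} to $B_x$, to $B_x\setminus B_y$,
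and to the shell $\{|d(x,\cdot)-\veps|\le\eta_0\}$. These sets depend on two samples.
Replacing those two by independent copies in $\mu_n$ changes $Z$ by at most
$4\veps/n\le4\veps^mh_n$, so the lemma applies conditionally on $x,y$. All the bounds
hold together with probability at least $1-Cn^{-s}$.

By \eqref{eq:hat}, the sets $B_G(x)$ and $B_x\cap\X$ agree outside the shell. Taking
$F\equiv\veps$ shows that the shell has $\mu_n$-measure $O(\veps^{m-1}\eta)$. With
Lemma \ref{l:geom}(a), it also shows that $B_G(x)$ and $B_G(y)$ have $\mu_n$-measure
$\mu(B)(1+O(\eta/\veps))$. So, for $|f|=O(\veps)$ on $\X\cap U$,
\[
\int f\,d(\mu_y^G-\mu_x^G)=\frac1{\mu(B)}
\Big(\int_{B_y\setminus B_x}f\,d\mu_n-\int_{B_x\setminus B_y}f\,d\mu_n\Big)+O(\eta).
\]
Suppose that $F^-\le f\le F^+$ on $\X\cap U$, where $F^\pm$ are $2$-Lipschitz and
$O(\veps)$ on $U$. Lemmas \ref{l:disc}, \ref{l:geom}(a) and \ref{l:exit} then give
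\[
\int f\,d(\mu_y^G-\mu_x^G)
\le\int_{\tau B\setminus B}F^+d\lambda-\int_AF^-d\lambda+C\eta
=\int_A(F^+\circ S-F^-)\,d\lambda+C\eta .
\]
With $f=F^\pm=-u$, this gives $\int u\,d(\mu_y^G-\mu_x^G)\ge r(1-\veps^2\rho)-C\eta$,
and the lower bound in Proposition \ref{p:key} follows as before. If $f$ is
$1$-Lipschitz for $d_G$ and $f(x)=0$, take
\[
F^+(a):=\max_{p\in\X\cap U}\big(f(p)-d(p,a)\big),\qquad
F^-(a):=\min_{p\in\X\cap U}\big(f(p)+d(p,a)\big).
\]
Since $\Phi$ is $1$-Lipschitz, Lemma \ref{l:metric} gives
$F^+(b)-F^-(a)\le\Phi(d(a,b))+C\eta$ for $a,b\in U$. This proves \eqref{eq:upper}.
The map $T_n$ is not used after that point.

\end{document}
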